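\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\parskip 6pt
\parindent 0pt

\title{\Large\bf Convergence and classical limit of\\ quantum Lorentzian spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the convergence of the $q$-deformed Lorentzian EPRL amplitude from the four-simplex to every convex four-polytope, and to a suitable diagram of every 3-edge-connected graph. The result holds for all tempered representations of all complex semisimple quantum groups. A planar network converges for all such colourings if and only if it is 3-edge-connected, and an earlier criterion based on valence is false. For the quantum Lorentz group we also prove that the rescaled amplitude of every convex four-polytope tends to the classical EPRL amplitude as $q\to1$.
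\end{abstract}

\section{Introduction}

\subsubsection*{Background and motivation}

The amplitude of a four-cell in a spin foam model is the evaluation of a spin network on the graph dual to its boundary. In the Lorentzian Barrett--Crane and EPRL \cite{EPRL} models, a graph with $n$ vertices gives an integral over $n-1$ copies of $\SL(2,\C)$. Its convergence for the four-simplex was proved in \cite{BB,EP}. Kami\'nski \cite{Kam} proved it for all 3-edge-connected graphs, that is, graphs which stay connected when any two edges are removed. His theorem is what allows these models to be defined on non-simplicial cells \cite{KKL}.

Replacing $\SL(2,\C)$ by the quantum Lorentz group, with $q=e^{-\kappa}\in\,]0,1[$, cuts off the sum over representations. This was done for the Barrett--Crane model by Noui and Roche \cite{NR}, and for the EPRL model by Fairbairn and Meusburger \cite{FM} and by Han \cite{Han}. Each Haar integral becomes an infinite series. The main result of \cite{FM} is that these series converge for the four-simplex, and its proof expands that particular diagram in Clebsch--Gordan coefficients.

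Two questions remain. The first is which other networks converge. The classical proofs bound the integrand pointwise. They do not carry over, because the quantum integrand is non-commutative and depends on the crossings of the diagram. The only general criterion we know of is \cite[Theorem 5.3]{Han}, which asserts convergence whenever all vertices are at least trivalent. We give a four-valent counterexample.

The second question is whether the quantum amplitude tends to the classical one. The limit of the representations is known \cite{BR}, but the series is dominated by spins of order $1/\kappa$, and the estimates of \cite{FM,Han} are for fixed $q$. The expansion in \cite{DH} concerns the Euclidean amplitude. Later work on the cosmological constant \cite{HHKR,Han21} defines different amplitudes by means of Chern--Simons theory.

\subsubsection*{Main results}

We use the diagrams and the gauge-fixed Haar evaluation of \cite{FM}. We allow any complex semisimple quantum group, any tempered representations on the edges, and any finite vertex states that are invariant under the compact subgroup.

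Our basic result, Theorem \ref{main}, is that the evaluation converges exponentially fast for every \emph{convex} diagram. These are the diagrams given by straight-line drawings, with arbitrary crossings, in which the edges at each vertex do not fit into a half-plane. The four-simplex is one of them. We deduce:
\begin{itemize}
\item The graph of every convex four-polytope, with its natural embedding in $S^3$, has a convergent diagram (Proposition \ref{polytope}). Every 3-edge-connected graph has one for some embedding (Theorem \ref{allgraphs}).
\item A plane graph converges for all colourings if and only if it is 3-edge-connected (Theorem \ref{planar}).
\end{itemize}
Our second result, Theorem \ref{limit}, concerns the quantum Lorentz group. For every convex diagram, $\kappa^{3(n-1)}$ times the evaluation tends to the classical evaluation as $q\to1$.

The proofs replace pointwise estimates by operator norms. Reading a graph along an acyclic orientation as a product of bounded operators is a device from the theory of graph sums of matrices \cite{MS}. Our estimates for a single edge are analogues of those of Haagerup \cite{Haa} and of Cowling, Haagerup and Howe \cite{CHH}, and we use the regular half-braidings of Neshveyev and Yamashita \cite{NY}. The new step is to turn the diagram so that its longest edge is horizontal. That edge then acts by multiplication and is exponentially small, the others cost polynomial factors, and the crossings are unitary.

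We do not treat arbitrarily knotted diagrams, nor the Euclidean model of \cite{FM}, whose sums are finite.

\subsection*{Outline of the paper}

Section \ref{s2} defines the evaluation and estimates a single edge. Section \ref{s3} contains the convergence theorem and its consequences. Section \ref{s4} treats the classical limit, and Section \ref{s5} discusses the results.

\section{Spin networks for complex quantum groups}\label{s2}

\subsection{Representation theory}

\paragraph{The compact quantum group.}
Let $K$ be a simply connected compact semisimple Lie group, and let $\cC$ be the category of finite-dimensional unitary representations of $K_q$ \cite{NT}. We write $\Irr$ for its irreducible objects, $\one$ for the trivial one, $d(X)$ for the quantum dimension and $\Tr$ for the quantum trace. We put $\|f\|_2^2=\Tr(f^*f)$ and omit the sign $\otimes$ between objects.

The standard cups $R_X:\one\to\bar XX$ and $\bar R_X:\one\to X\bar X$ have norm $d(X)^{1/2}$. With them, closed diagrams of morphisms of $\cC$ are invariant under isotopy of the sphere. Diagrams are read upwards. We use four standard facts.
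\begin{itemize}
\item[(F1)] Bending a leg $U$ of a morphism preserves $\|\cdot\|_2$ and changes the operator norm by a factor of at most $d(U)^{1/2}$. The transposition $f\mapsto f^t$, which bends all legs, preserves both norms.
\item[(F2)] If $X\in\Irr$ and $f$ has domain $XU$ or $UX$, then $\|f\|^2\le d(U)\|f\|_2^2/d(X)$. Indeed, each irreducible summand $Z$ of the domain has $d(Z)\ge d(X)/d(U)$.
\item[(F3)] If $X\in\Irr$, then $XY$ and $YX$ have at most $\dim Y$ irreducible summands, counted with multiplicity.
\item[(F4)] For $X\in\Irr$ of highest weight $\mu$, put $|X|=(\mu,2\rho)$, with $\rho$ the Weyl vector. Then $|\bar X|=|X|$, and $|Z|\le|X|+|Y|$ if $Z\subset XY$. Both $\dim X$ and the number of irreducibles of length at most $|X|$ grow polynomially in $|X|$, while $d(X)\ge q^{-|X|}$.
\end{itemize}
We set $\Xi(X)=\dim X/d(X)$. For $K=\SU(2)$ and the representation $V_J$ of spin $J$, one has $|V_J|=2J$ and $\Xi(V_J)=(2J+1)/[2J+1]$.

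\paragraph{The complex quantum group.}
Let $G_q$ be the Drinfel'd double of $K_q$. For $K=\SU(2)$ it is the quantum Lorentz group. A unitary representation of $G_q$ is the same as a unitary representation $H$ of $K_q$ with a unitary half-braiding \cite{NY,NY2}. This is a natural family of unitary intertwiners
$$\sigma_X:X\otimes H\to H\otimes X,\qquad \sigma_{XY}=(\sigma_X\otimes1)(1\otimes\sigma_Y).$$
The operator $\sigma_X$ is the action of the universal $R$-matrix followed by the flip. It extends to infinite-dimensional $X$ by direct sums, so the braiding of two representations of $G_q$ is unitary. We draw $H$ as the upper strand.

A \emph{$K$-map} is an intertwiner for $K_q$, and a \emph{$G$-map} is a $K$-map that commutes with $\sigma$. A $K$-map can be slid under a strand, and a $G$-map can be slid both under and over it. On $K_q$-finite vectors, the caps that pair $H$ with its conjugate $\bar H$ are $G$-maps.

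A representation is \emph{tempered} if it is weakly contained in the regular one. The unitary principal series is tempered, by the Plancherel theorem \cite{BR,VY}. The spherical principal series with parameter zero has an invariant unit vector $\xi$ with
\begin{equation}\label{xi}
(\xi^*\otimes1)\,\sigma_Y\,(1\otimes\xi)=\Xi(Y)\,1_Y,\qquad Y\in\Irr .
\end{equation}
This follows from the formula for the action in \cite[Section 3]{VY} and the Schur orthogonality relations.

\subsection{Diagrams and their evaluation}

\begin{definition}\label{diagram}{\bf (Coloured diagram)}
A diagram $\Gamma$ consists of $n$ vertices on a horizontal line with all legs pointing upwards, a braid on these legs, and caps that join the ends in pairs. One vertex $o$ is the root. A colouring assigns
\begin{itemize}
\item to each edge a tempered representation $H$ at one end and $\bar H$ at the other;
\item to each half-edge an object $U\in\cC$ and a $K$-map $a$ from $U$ to the representation at that end;
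\item to each vertex $v$ a morphism $\lambda_v:\one\to U_1\cdots U_l$ into the objects on its legs.
\end{itemize}
We put $\psi_v=(a_1\otimes\dots\otimes a_l)\lambda_v$, and write $\Phi$ for the composite of the braid and the caps.
\end{definition}

For an invariant vector $\psi$, let
$$L_X\psi=(1\otimes\bar R_X^*)(\sigma_X\otimes1)(1_X\otimes\psi\otimes1_{\bar X})\bar R_X .$$
This surrounds the vertex by a loop of colour $X$ that passes under its legs.

\begin{definition}\label{evaluation}{\bf (Evaluation)}
For labels $X=(X_v)$ in $\Irr$ with $X_o=\one$, put
$$t(X)=\Phi\Big(\bigotimes_v d(X_v)\,L_{X_v}\psi_v\Big),\qquad \ev(\Gamma)=\sum_Xt(X).$$
The coloured diagram is called integrable if $\sum_X|t(X)|<\infty$.
\end{definition}

Each $t(X)$ is a finite sum, since braids preserve finite vectors. For $K=\SU(2)$ this is the evaluation of \cite{FM}, up to a constant normalisation of each cap. Indeed, the Haar functional there is a sum over the matrix blocks $J$ of $F_q(\mathrm{AN}(2))$. The block $J$ contributes $[2J+1]$ times the partial quantum trace of the $R$-matrix over $V_J$, followed by the projection onto invariant vectors. Applied to $\psi_v$, this is $d(V_J)L_{V_J}\psi_v$. The counit at the root leaves $\psi_o$ unchanged.

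In an EPRL colouring, $H$ is the principal series with label $(J,\gamma J)$ and $a$ is the inclusion of its lowest spin $U=V_J$. In a Barrett--Crane colouring, $H$ is spherical and $U=\one$.

\subsection{Regular modules and kernels}

For $U\in\cC$ let
$$\I(U)=\bigoplus_{X\in\Irr}XU\bar X .$$
We call the summands blocks, with isometric inclusions $w_X$ and projections $P_X$. A vector of $\I(U)$ is called finite if it lies in finitely many blocks. Put $j_X=d(X)^{-1/2}w_X$. For reducible $X$, put $j_X=\sum_\alpha j_{X'}(\alpha^*\otimes1\otimes\alpha^t)$, where the isometries $\alpha:X'\to X$ decompose $X$ into irreducibles. The formula
\begin{equation}\label{regular}
\sigma_Z(1_Z\otimes j_X)=(j_{ZX}\otimes1_Z)(1_{ZXU\bar X}\otimes R_Z)
\end{equation}
defines a unitary half-braiding \cite{NY}. The module $\I(U)$ is the representation of $G_q$ induced from $U$, and the regular representation is a direct sum of such modules.

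Every $K$-map $a:U\to H$ extends uniquely to a $G$-map $\hat a$ on the finite vectors of $\I(U)$ with $\hat aj_\one=a$, namely
$$\hat aj_X=(1\otimes\bar R_X^*)(\sigma_X\otimes1)(1_X\otimes a\otimes1_{\bar X}).$$
We need three further $G$-maps.
\begin{itemize}
\item A morphism $\lambda:U\to U'$ acts blockwise as $\I(\lambda)$, with norm $\|\lambda\|$.
\item The map $\Delta:\I(UU')\to\I(U)\otimes\I(U')$ is given by $\Delta j_X=(j_X\otimes j_X)(1\otimes R_X\otimes1)$. It is an isometry. Its iterate with $m$ outputs is written $\Delta^{(m)}$. By uniqueness, the extension of $a_1\otimes\dots\otimes a_m$ is $(\hat a_1\otimes\dots\otimes\hat a_m)\Delta^{(m)}$.
\item The cap $\epsilon:\I(\bar U)\otimes\I(U)\to\C$ is the composite of $\Delta^*$, $\I(R_U^*)$ and the extension of $1_\one$. On $j_{X'}\otimes j_X$ it is $\delta_{X'X}\,d(X)^{-1}$ times nested caps.
\end{itemize}

\paragraph{Vertices.}
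If every $a$ is $j_\one$, the vector in Definition \ref{evaluation} is $d(X)\Delta^{(l)}j_X(1\otimes\lambda_v\otimes1)\bar R_X$. Turn $m$ of its legs downwards with $\epsilon$, and leave $m'$ pointing upwards, where $m,m'\ge1$. The formulas above show that the result is
\begin{equation}\label{vertex}
\mathcal V_X(\lambda)=\Delta^{(m')}\,P_X\,\I(\lambda)\,\Delta^{(m)*},
\end{equation}
where $\lambda$ is $\lambda_v$ with the same legs bent. This operator has norm at most $\|\lambda\|$, independently of $X$. Its sum over $X$ is a $G$-map.

\paragraph{Edges.}
A \emph{kernel} is a natural family of morphisms $k_Y:YU\to U'Y$. It is determined by its values on $\Irr$, which are arbitrary. The \emph{coefficient} of two $K$-maps $a:U\to H$ and $a':U'\to H$ is the kernel
\begin{equation}\label{coefficient}
k_Y=(a'^*\otimes1)\,\sigma_Y\,(1\otimes a).
\end{equation}
Let $F$ be a $G$-invariant sesquilinear form on the finite vectors of $\I(U')$ and $\I(U)$. It has a kernel $k$, obtained from $j_\one^*Fj_Y$ by bending the leg $\bar Y$. Sliding the line $X'$ through $F$ shows that
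\begin{equation}\label{coupon}
j_{X'}^*Fj_X\ \text{ is the coupon }k_{\bar X'X}\text{ with the appropriate legs bent.}
\end{equation}
The form $\hat a'^*\hat a$ has the kernel \eqref{coefficient}. A finitely supported kernel $k$ is the kernel of the $G$-map
$$T_kj_X=\sum_{Y\in\Irr}d(Y)\,j_{X\bar Y}\big(1_X\otimes(1_{\bar Y}\otimes k_Y)(R_Y\otimes1_U)\otimes1_{\bar X}\big).$$
Bending the output of the form with $\epsilon$ gives an invariant cap $B_k:\I(\bar U')\otimes\I(U)\to\C$. Exchanging the roles of the two ends replaces $k$ by its transpose, which has the same norms.

In a coloured diagram write each $a$ as $\hat aj_\one$, and slide the $G$-maps $\hat a$ up to the caps. This leaves $t(X)$ unchanged. All strands now carry regular modules, and the cap of an edge $e$ is $B_{k_e}$, where $k_e$ is the coefficient of the maps at its two ends, one of them conjugated.

For $Y=(Y_e)$ in $\Irr$, let $t(X,Y)$ be the value obtained when each $k_e$ is replaced by its part supported on $Y_e$. Then $t(X)=\sum_Yt(X,Y)$, and the sum is finite for each $X$.

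\subsection{Estimates for one edge}

An edge can be read vertically, as the operator $T_k$. It can also be read horizontally, as the operator
$$N_k=(1\otimes B_k\otimes1)(\Delta\otimes\Delta):\ \I(A\bar U')\otimes\I(UA')\to\I(A)\otimes\I(A'),$$
where $A,A'\in\cC$ are arbitrary.

\begin{lemma}\label{norms}
For every finitely supported kernel,
$$\|T_k\|\le\sum_{Y\in\Irr}d(Y)\dim Y\,\|k_Y\|,\qquad \|N_k\|\le d(U')^{1/2}\sup_{Y\in\Irr}\|k_Y\|.$$
\end{lemma}

\begin{proof}
For the first bound, suppose that $k$ is supported on a single $Y$. Expand $j_{X\bar Y}$ over isometries $\beta:X'\to X\bar Y$. The summand of $T_k$ that belongs to $\beta$ maps the block $X$ to the block $X'$ by
$$d(Y)\,(1\otimes\beta^t)(1_{X'}\otimes k_Y\otimes1_{\bar X})(\beta'\otimes1),\qquad
\beta'=\Big(\frac{d(X)}{d(X')}\Big)^{1/2}(\beta^*\otimes1_Y)(1_X\otimes R_Y).$$
By (F1), $\beta'$ is an isometry and $\beta^t$ is a coisometry. Each summand therefore has norm at most $d(Y)\|k_Y\|$. By (F3), each row and column of the block matrix contains at most $\dim Y$ summands. The Schur test gives the bound.

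The operator $N_k$ preserves the block labels $(X',X)$. By \eqref{coupon}, it acts on the middle factors $\bar U'\bar X'XU$ as $k_{\bar X'X}$ with the leg $U'$ bent, and as the identity on the other factors. Now use (F1).
\end{proof}

\begin{lemma}\label{decay}
If $H$ is tempered, the coefficient \eqref{coefficient} satisfies
$$\|k_Y\|\le d(U)^2d(U')\,\|a\|\,\|a'\|\;\Xi(Y),\qquad Y\in\Irr .$$
\end{lemma}

\begin{proof}
We claim that for every $x:YU\to U'Y$,
\begin{equation}\label{dual}
|\Tr(x^*k_Y)|\le\big(d(U)d(U')\big)^{1/2}\dim Y\,\|x\|\,\|a\|_2\|a'\|_2 .
\end{equation}
Taking $x=k_Y$, and using (F2) and $\|a\|_2^2\le d(U)\|a\|^2$, then proves the lemma.

First let $H=\I(W)$. Bend the last leg of $w_X^*a$ to obtain $a_X:UX\to XW$, and define $a'_{X'}$ in the same way. Then $\sum_X\|a_X\|_2^2=\|a\|_2^2$. By \eqref{regular},
$$\Tr(x^*k_Y)=\sum_{X,X',\alpha}\Big(\frac{d(X)}{d(X')}\Big)^{1/2}
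\Tr\Big(a_{X'}'^*(\alpha^*\otimes1_W)(1_Y\otimes a_X)(x^*\otimes1_X)(1_{U'}\otimes\alpha)\Big),$$
where the isometries $\alpha:X'\to YX$ decompose $YX$. The trace is over $U'X'$. By the Cauchy--Schwarz inequality, its modulus is at most
$$\|a'_{X'}\|_2\,\big(d(U')d(X')\big)^{1/2}\|x\|\,\|a_X\|.$$
By (F2), $\|a_X\|\le(d(U)/d(X))^{1/2}\|a_X\|_2$. So each summand is bounded by $(d(U)d(U'))^{1/2}\|x\|\,\|a_X\|_2\|a'_{X'}\|_2$. The Schur test and (F3) give \eqref{dual} for $\I(W)$, with a constant independent of $W$. It follows for the regular representation.

Finally, for fixed $x$, the form $(a',a)\mapsto\Tr(x^*k_Y)$ is given by a matrix of elements of the convolution algebra of $G_q$ that does not depend on $H$. Its entries are built from the entries of $\sigma_Y$ and the projections onto the $K_q$-types of $U$ and $U'$. The inequality \eqref{dual} bounds the norm of this matrix, and such norms do not increase under weak containment.
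\end{proof}

\section{Convergence}\label{s3}

\subsection{Convex diagrams}

\begin{definition}{\bf (Convex drawing)}
A convex drawing of a rooted graph places the root at infinity and the other vertices in the plane. Edges are straight segments, or rays if they end at the root. They may cross, and the upper strand at each crossing is chosen arbitrarily. At every finite vertex, the directions of the edges must positively span the plane.

The drawing is required to be in general position: no two edges are parallel, all crossings are double points, and the line through an edge contains no vertex or crossing outside that edge.
\end{definition}

Positive spanning is an open condition, so general position can be arranged by a small perturbation.

We shall use the following consequence of naturality. The part of a picture that is built from morphisms of $\cC$ alone may be moved by a planar isotopy underneath the $G_q$-strands. A strand that starts at a moving point is prolonged along the trace of that point, under the strands already present. If we add a sufficiently fast downward translation to the isotopy, the prolonged strands stay monotone. (If the point turns through $2\pi$, the strand acquires a twist. This is an invertible $G$-map and can be absorbed in $a$.)

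Given a convex drawing, choose a generic linear height function and turn all downward legs upwards with caps. Then move the vertices to a line at the bottom, and raise the caps. The legs of the root reach the rays by passing around the picture. The result is a diagram in the sense of Definition \ref{diagram}, which we call a \emph{convex diagram}.

Reversing these moves shows that $t(X,Y)$ can be computed by reading the drawing from bottom to top:
\begin{itemize}
\item the downward rays enter through $j_\one$, and the upward rays leave through $j_\one^*$;
\item each vertex is an operator \eqref{vertex}, with $m,m'\ge1$ by convexity;
\item each edge carries the operator $T_k$ of its truncated kernel, at any point along it;
\item each crossing is a unitary.
\end{itemize}
The composite is a morphism of $\cC$, which is then paired with $\lambda_o$.

\begin{lemma}\label{rotate}
The numbers $t(X,Y)$ do not depend on the height function.
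\end{lemma}

\begin{proof}
Rotate the height function. As long as no edge becomes horizontal, the only change is in the order of operators that act on different tensor factors.

Suppose that an edge $e$ becomes horizontal. By general position, a thin strip around $e$ contains no vertices or crossings except those on $e$. The readings just before and just after both equal a picture in which the two ends of $e$ are turned upwards and joined by the cap $B_k$. They differ only in whether the crossings on $e$ lie on the left or on the right half of this cap. Since $B_k$ is a $G$-map, the values agree. For a ray the argument is the same, with a leg $j_\one$ of the root as one end.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}\label{main}
Every convex diagram is integrable for every colouring. More precisely, $\sum_{X,Y}|t(X,Y)|<\infty$ and
$$|t(X)|\le C\,q^{\,\varepsilon\max_v|X_v|}.$$
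The constant $\varepsilon>0$ depends only on the drawing. The constant $C$ depends on the drawing, on $K_q$, on the objects $U$ and on the norms of the maps $a$ and $\lambda_v$, but not on the tempered representations.
\end{theorem}

\begin{proof}
We first bound each term, and then count the terms that do not vanish.

\emph{Step 1.} Fix $(X,Y)$ and an edge $e$. By Lemma \ref{rotate} we may take $e$ to be horizontal, read as a cap. Let $v$ be its left end and $w$ its right end. By convexity, each of them still has an upward and a downward edge. We can therefore write the operator at $v$ as
$$(\Delta^{(m')}\otimes1)\,\Delta\,P_{X_v}\I(\lambda)\,\Delta^{(m)*},$$
where the middle $\Delta$ separates the leg $e$ from one strand $\I(A)$ that carries all the other upward legs. We do the same at $w$.

Let $M$ be the tensor product of the strands that cross $e$. The two middle factors $\Delta$, the crossings on $e$ and the cap combine into an operator
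$$\I(A\bar U')\otimes M\otimes\I(UA')\to\I(A)\otimes M\otimes\I(A').$$
Since $\Delta$ is a $G$-map, it can be pulled through the crossings. The operator is therefore $\tau_2^{-1}(1_M\otimes N_k)\tau_1$, where the unitaries $\tau_1,\tau_2$ carry the left factor across $M$ with the same pattern of crossings as $e$. Its norm is that of $N_k$. If $e$ is a ray, we let it point to the right, and restrict the right factor to the block $\one$.

The remaining pieces are unitaries, isometries and their adjoints, projections, the maps $\I(\lambda)$, and the operators $T_k$ of the other edges. Lemmas \ref{norms} and \ref{decay} give
$$|t(X,Y)|\le C\,\Xi(Y_e)\prod_{f\ne e}(\dim Y_f)^2 .$$
The edge $e$ was arbitrary. Choosing it so that $|Y_e|$ equals $y=\max_f|Y_f|$, we obtain from (F4)
\begin{equation}\label{termbound}
|t(X,Y)|\le C\,q^{\,y}\prod_f(\dim Y_f)^2 .
\end{equation}

\emph{Step 2.} Say that a vector in a tensor product of regular modules has radius at most $s$ if all its block labels have length at most $s$. We follow the radius through the reading of the drawing.

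The inputs have radius $0$. An edge operator increases the radius by at most $y$. A vertex does not increase it, and gives zero unless $|X_v|\le s$. At a crossing, the lower strand keeps its block $ZU\bar Z$. By \eqref{regular}, the label of the upper strand changes in length by at most $2|Z|+s_0$, where $s_0$ bounds the lengths of the summands of all the objects $U$. So a crossing changes the radius from $s$ to at most $3s+s_0$.

If the drawing has $E$ edges and $c$ crossings, it follows that
\begin{equation}\label{support}
t(X,Y)\ne0\quad\Longrightarrow\quad\max_v|X_v|\le3^c(Ey+cs_0).
\end{equation}
By (F4), only polynomially many non-zero terms have a given value of $y$. By \eqref{termbound}, each is bounded by $q^y$ times a polynomial in $y$. This proves the theorem, with $\varepsilon=(2\cdot3^cE)^{-1}$.
\end{proof}

\subsection{Polytopes and 3-edge-connected graphs}

If a graph is drawn on the sphere without crossings, its terms have a simple description. By \eqref{coupon}, each edge can be replaced by a coupon on the two loops at its ends. Then $t(X,Y)$ is the value of a diagram in $\cC$, and it is invariant under isotopy of the sphere.

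The same holds if there is a single crossing. One first replaces the lower edge by its coupon. By \eqref{regular}, the upper edge then becomes the coupon $k_Z$, where $Z$ is the product of all the lines that it passes over.

\paragraph{The four-simplex.}
The diagram of \cite{FM} is the complete graph on five vertices with one crossing. It has a convex drawing for each choice of root. If the root is not an end of a crossing edge, draw a square with its diagonals and four outward rays. Otherwise, draw a triangle with three outward rays, and a central vertex joined to the corners. The ray from the central vertex crosses one side. Theorem \ref{main} thus contains the convergence of the four-simplex amplitude.

\begin{proposition}\label{polytope}
Let $P$ be a convex polytope of dimension three or four, and choose any vertex as the root. Then the graph of $P$, embedded in the sphere $\partial P$, has a convex drawing. In dimension three the drawing has no crossings.
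\end{proposition}

\begin{proof}
Take a hyperplane that separates the root from the other vertices, and send it to infinity by a projective map. The part of $P$ containing the other vertices becomes an unbounded polyhedron $Q$ with full-dimensional recession cone. The edges at the root become rays.

Projection along an interior direction of this cone maps $\partial Q$ homeomorphically onto $\mathbb R^{\dim P-1}$. At each vertex, the cone spanned by the edges contains that direction in its interior. The projected edges therefore positively span $\mathbb R^{\dim P-1}$. In dimension four, project generically once more, onto a plane. Finally, perturb into general position.
\end{proof}

The boundary graph of a convex four-cell is the graph of the polar polytope, so this covers all such cells.

To treat other graphs, we use edges that can be contracted. A \emph{$\delta$-edge} is an edge coloured by $\I(U)$, with $a=a'=j_\one$. This is a tempered colouring. Its kernel is the identity on $\one$ and vanishes on the other irreducibles. Its coupon therefore forces equal labels $X$ at the two ends and joins the two loops, with a factor $d(X)^{-1}$.

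\begin{theorem}\label{allgraphs}
Every 3-edge-connected graph has a rooted diagram that is integrable for every colouring.
\end{theorem}

\begin{proof}
We may assume that there are at least two vertices. By Mader's theorem \cite{Mader}, in the form \cite[Theorem 1]{MNS}, the graph is obtained from two vertices joined by three edges by repeatedly adding an edge. Each end of the added edge is an existing vertex or a new vertex that subdivides an edge. If both ends are new, they subdivide different edges.

We construct inductively a convex drawing of a larger graph with a forest $F$, such that contracting $F$ gives the current graph. We also require that at each crossing on an edge of $F$, the upper strand is an edge outside $F$. We start with one finite vertex, three rays and $F=\emptyset$.

For the induction step, choose an edge outside $F$ for each end of the edge to be added. For a new vertex, take the edge to be subdivided. For an existing vertex, take an edge incident with its tree. All degrees are at least three, so the two edges can be chosen distinct. Subdivide them at generic points $x$ and $x'$.

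For an existing vertex, place the point so close to its tree that the piece cut off has no crossings, and add that piece to $F$. At the root, this piece may be the unbounded end of a ray. Join $x$ and $x'$ by a segment that passes over $F$, and move them slightly towards each other. The three edges at $x$ now positively span the plane, as do those at $x'$. The other conditions survive a small perturbation.

Now take a colouring of the final graph. Place $\lambda_v$ at one node of the tree of $v$, and identities at the other nodes. Make each edge of $F$ a $\delta$-edge, whose object is the product of the objects on the legs beyond it. The terms vanish unless $X$ is constant on each tree. In that case the loops of a tree merge into one loop of weight $d(X)$.

The trees are disjoint and lie under the other strands. They can therefore be shrunk to points and moved to the bottom, as described above. This gives a diagram of the original graph with the same non-zero terms, and Theorem \ref{main} applies.
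\end{proof}

\subsection{The planar criterion}

\begin{theorem}\label{planar}
A connected rooted graph embedded in the sphere is integrable for every colouring if and only if it is 3-edge-connected.
\end{theorem}

\begin{proof}
Suppose that it is 3-edge-connected and has at least two vertices. We use the wheel construction of \cite{GI}. Replace each vertex of degree $l$ by a wheel with $2l$ rim vertices, and attach the original edges to alternate rim vertices. The new plane graph is simple. Deleting two of its vertices leaves each wheel connected and destroys at most two original edges, so it is 3-connected. By Steinitz's theorem \cite{Zie} and Proposition \ref{polytope}, it has a convex drawing without crossings, rooted at the hub of the root.

Place $\lambda_v$ at the hub, and make all edges of the wheels $\delta$-edges. A spoke that leads to an original edge carries its object $U$, and the others carry $\one$. Then $X$ is constant on each wheel. A wheel has $2l+1$ vertices, $4l$ edges and $2l$ inner faces, and each inner face contains a closed loop. Its total weight is $d(X)^{(2l+1)-4l+2l}=d(X)$. The non-zero terms are thus those of the original graph, and Theorem \ref{main} applies.

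Conversely, suppose that there is a cut with $m\le2$ edges. We may take it to be minimal, so that both sides are connected. Colour the edges of the cut as in \eqref{xi}, and make all other edges $\delta$-edges with $U=\one$. The labels are then $\one$ on the side of the root, and equal to a common $X$ on the other side. By Euler's formula that side contributes $d(X)^2$. The series is $\sum_Xd(X)^2\,\Xi(X)^m$, which diverges.
\end{proof}

\paragraph{A divergent four-valent EPRL network.}
Let $K=\SU(2)$. Arrange four vertices $o,1,2,3$ in a cycle. Join $o$ to $1$ and $2$ to $3$ by three parallel edges each, and join $1$ to $2$ and $3$ to $o$ by single edges. Give every edge the EPRL label $J=0$, whose kernel is \eqref{xi}. Taking the partial traces over the loops $X_1$ and $X_3$ gives
$$t(X)=d(X_1)\Xi(X_1)^3\,d(X_3)\Xi(X_3)\sum_{Y\subset\bar X_1X_2}d(Y)\Xi(Y)\sum_{Y'\subset\bar X_2X_3}d(Y')\Xi(Y')^3 .$$
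All terms are positive. For $X_1=\one$ and $X_2=X_3=V_J$, the summand $Y'=\one$ alone gives $t(X)\ge(2J+1)^2$. So the evaluation is infinite, although every vertex is four-valent. The criterion of \cite[Theorem 5.3]{Han} therefore fails as stated.

\subsection{Independence of the root}

In \cite{FM}, independence of the root is inferred from the invariance of the Haar functional. This requires rearranging infinite sums, which Theorem \ref{main} justifies.

\begin{proposition}\label{root}
For the four-simplex diagram and for every 3-edge-connected plane graph, $\ev(\Gamma)$ does not depend on the root.
\end{proposition}

\begin{proof}
After inserting wheels if necessary, these diagrams have convex drawings for every root. Their terms are values of diagrams in $\cC$ on the sphere, so they are also defined when every vertex carries a loop.

Let $o'$ be a second vertex, and use the drawing rooted at $o$. Fix $Y$ and $X_{o'}=Z$, and sum over the labels of the remaining finite vertices. The sum is finite, and it replaces each of these vertices by a $G$-map. The loop $Z$ around $o'$ can therefore be enlarged underneath the diagram until it encloses all finite vertices. On the sphere, it is then a loop $\bar Z$ around $o$.

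Thus the sum with $(X_o,X_{o'})=(\one,Z)$ equals the sum with $(X_o,X_{o'})=(\bar Z,\one)$. Now sum over $Z$ and $Y$. Both sides converge absolutely, by Theorem \ref{main} for the roots $o$ and $o'$.
\end{proof}

\section{The classical limit}\label{s4}

In this section $K=\SU(2)$ and $0<\kappa\le1$. We write $J$ for $V_J$ in indices.

\subsection{Statement of the result}

We identify the principal series with a fixed label, for all $q$, by means of the orthonormal basis $e^J_m$. The parameters are normalised so that it tends to the classical representation $\pi$ with the same label \cite{BR}. We use this known limit in the following form.

The action of $U_q(\mathfrak{su}(2))$ tends to that of $\mathfrak{su}(2)$. The unitary $u=\text{flip}\circ\sigma_{1/2}$ changes the spin by at most one, and on every finite vector
\begin{equation}\label{generators}
u=1+\kappa\sum_{i=1}^3\mathsf s_i\otimes\pi(\mathsf b_i)+o(\kappa).
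\end{equation}
Here $\mathsf s_i$ are the Pauli matrices, and $\mathsf b_i$ is a basis of $\mathfrak{an}(2)$. The $\mathsf b_i$ differ by rotation generators from three orthonormal boost generators $\mathsf k_i$. The commutation relations of the quantum Lorentz group fix the normalisation
$$\mathsf a_r:=\exp(r\mathsf k_3)=\mathrm{diag}(e^{r/2},e^{-r/2}).$$
Formula \eqref{generators} passes to conjugates and tensor products. On $\SL(2,\C)$ we use the Haar measure $dg=\sinh^2r\,dr\,dh\,dh'$, where $g=h\mathsf a_rh'$ and $dh$ is the normalised measure on $\SU(2)$.

\begin{theorem}\label{limit}
Let $\Gamma$ be a convex diagram with $n$ vertices. Fix a principal series label on each edge and a spin on each half-edge, with $a$ the inclusion of that spin. Suppose that the intertwiners $\lambda_v$ converge as $q\to1$. Then
$$\lim_{q\to1}\kappa^{3(n-1)}\ev(\Gamma)=\int_{\SL(2,\C)^{n-1}}\Phi_{\rm cl}\Big(\bigotimes_v\pi(g_v)\psi_v\Big)\prod_{v\ne o}dg_v ,$$
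where $g_o=1$ and $\Phi_{\rm cl}$ contracts the two ends of each edge.
\end{theorem}

For EPRL colourings, the right-hand side is the classical EPRL amplitude.

A graph with a convex drawing is 3-edge-connected. Indeed, for any non-empty set of finite vertices and any height function, a highest vertex of the set has an edge that leaves the set upwards. The edges leaving the set thus positively span the plane, so there are at least three. The integral therefore converges absolutely by \cite{Kam}.

We first prove that the individual terms converge, and then bound the tail uniformly in $q$.

\subsection{The limit of the terms}

\begin{lemma}\label{mean}
Let $M$ be a tensor product of principal series. Let $\psi_\kappa\in M$ be $K_q$-invariant vectors that lie in a fixed finite-dimensional space of finite vectors and tend to $\psi$. If $J$ depends on $\kappa$ and $\kappa(2J+1)\to r>0$, then in norm
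$$d(J)^{-1}L_J\psi_\kappa\longrightarrow\int_K\pi(h\mathsf a_r)\psi\,dh .$$
\end{lemma}

\begin{proof}
On invariant vectors, the operators $L_J$ are self-adjoint, obey the fusion rules and have norm at most $d(J)$ \cite{NY}. Hence $L_J=\mathsf U_{2J}(L_{1/2}/2)$, with $\mathsf U$ the Chebyshev polynomial of the second kind.

Let $\Pi_q$ be the projection onto the $K_q$-invariant vectors. Since $u$ is unitary and $L_{1/2}$ is its partial quantum trace,
$$D_\kappa:=\kappa^{-2}\big([2]-L_{1/2}\big)\Pi_q=\frac1{2\kappa^2}\,\Pi_q\,(\Tr\otimes\mathrm{id})\big((u-1)^*(u-1)\big)\,\Pi_q .$$
Rotation generators annihilate invariant vectors. So by \eqref{generators}, $D_\kappa\xi\to D\xi$ for every finite vector $\xi$, where
$$D=-\sum_i\pi(\mathsf k_i)^2\,\Pi_1\ge0 .$$
The boost generators change spins by at most one and grow linearly in the spin. Thus $\|D^m\xi\|\le C_\xi^{m+1}(2m)!$, and $D$ is essentially self-adjoint on finite vectors by Nussbaum's theorem \cite[Theorem X.40]{RS}. It follows that $D_\kappa\to D$ in the strong resolvent sense \cite[Theorem VIII.25]{RS}.

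We have $d(J)^{-1}L_J\psi_\kappa=f_\kappa(D_\kappa)\psi_\kappa$, where
$$f_\kappa(x)=\frac{\mathsf U_{2J}(\cosh\kappa-\kappa^2x/2)}{[2J+1]}\longrightarrow f(x)=\frac{\sin(r\sqrt{x-1})}{\sqrt{x-1}\,\sinh r}.$$
The convergence is locally uniform, and $|f_\kappa|\le1$ on the spectrum of $D_\kappa$. The spectral measures of $D_\kappa$ in $\psi_\kappa$ converge weakly to that of $D$ in $\psi$, so they are tight. Together with \cite[Theorem VIII.20]{RS}, this gives $f_\kappa(D_\kappa)\psi_\kappa\to f(D)\psi$.

Finally, $f(D)\psi$ is the stated average. As functions of $r$, both are the regular solution of $\phi''+2\coth r\,\phi'=-D\phi$ with $\phi(0)=\psi$.
\end{proof}

For a group of legs, let $a:U\to M$ be the tensor product of their inclusions, and put
$$A_J=d(J)^{-1/2}\,\hat aj_J,\qquad \Omega_J=A_JA_J^* .$$
Then $\|A_J\|\le1$. By (F1) and the unitarity of $\sigma_J$, we also have $\Tr\,\Omega_J=d(U)$. If the vertex \eqref{vertex} is composed with the maps $\hat a$ on its outputs and $\hat a^*$ on its inputs, it becomes $d(J)^2W_J$, where
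$$W_J=A'_J(1\otimes\lambda\otimes1)A_J^* .$$

\begin{lemma}\label{vertexlimit}
If $\kappa(2J+1)\to r>0$, then $W_J$ converges in operator norm to
$$\int_K\pi(h\mathsf a_r)\,a'\lambda a^*\,\pi(h\mathsf a_r)^*\,dh .$$
\end{lemma}

\begin{proof}
The matrix elements between finite vectors converge, by Lemma \ref{mean} with the lower legs turned upwards. In particular, those of $\Omega_J$ converge to those of a positive operator $\Omega(r)$ with ordinary trace $\dim U$.

Let $Q_N$ be the finite-rank projection onto the basis vectors whose spins are all at most $N$. For a positive $K$-map, the ordinary trace is at most the quantum trace. Therefore
$$\|(1-Q_N)A_J\|^2\le\Tr\big((1-Q_N)\Omega_J\big)=d(U)-\Tr(Q_N\Omega_J).$$
The right-hand side tends to $\dim U-\mathrm{tr}(Q_N\Omega(r))$, which is small for large $N$. The same holds for $A'_J$. Thus $\limsup\|W_J-Q_NW_JQ_N\|$ is small for large $N$, while $Q_NW_JQ_N$ converges.
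\end{proof}

Now read the convex drawing with the principal series themselves on the strands. This expresses $t(X)/\prod_vd(X_v)^2$ through a composite of operators $W_J$ and crossings, so these ratios are uniformly bounded.

The crossings converge strongly to flips. Indeed, they are unitary, and for each fixed spin $\sigma_J$ is built from $\sigma_{1/2}$, which tends to the flip by \eqref{generators}. Hence, as $\kappa(2J_v+1)\to r_v$, the ratio tends to the classical integrand at $g_v=h_v\mathsf a_{r_v}$, averaged over the $h_v$.

Let $\ev_{r_0}$ be the sum of the terms with $\kappa|X_v|\le r_0$ for all $v$. The values $r=\kappa(2J+1)$ have spacing $\kappa$, and $\kappa^3d(J)^2=\kappa(\sinh^2r+o(1))$. By bounded convergence,
\begin{equation}\label{cutlimit}
\kappa^{3(n-1)}\ev_{r_0}\longrightarrow\int_{\text{all }r_v\le r_0}\Phi_{\rm cl}\Big(\bigotimes_v\pi(g_v)\psi_v\Big)\prod_{v\ne o}dg_v .
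\end{equation}

\subsection{A uniform bound on the tail}

The bound of Theorem \ref{main} has too many powers of $1/\kappa$ for our purpose. We recover them by smoothing each half-edge over a ball of radius $1/\kappa$.

\begin{lemma}\label{tail}
There are constants $C,\varepsilon>0$ such that, for all $r_0$ and all sufficiently small $\kappa$,
$$\kappa^{3(n-1)}|\ev(\Gamma)-\ev_{r_0}|\le Ce^{-\varepsilon r_0}.$$
\end{lemma}

\begin{proof}
All constants below are independent of $\kappa$ and $r_0$. For a half-edge with inclusion $a:U\to H$, put
$$s=\sum_{\kappa|X|\le1}P_X\hat a^*a:U\to\I(U),\qquad \zeta=\sum_{\kappa|X|\le1}d(X)^2\,a^*\Omega_Xa .$$
The spin $U$ occurs once in $H$. So $\zeta$ is a scalar, $\hat as=\zeta a$ and $s^*s=\zeta$. By Lemma \ref{vertexlimit},
$$\kappa^3\zeta\longrightarrow\int_0^1\sinh^2r\;a^*\Omega(r)a\,dr .$$
This limit is positive, because $a^*\Omega(r)a$ is non-negative, continuous and equal to $1$ at $r=0$. Thus $b=s/\zeta$ has radius at most $1/\kappa$ and satisfies
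$$\hat a\hat b=\hat a,\qquad\|b\|^2\le C\kappa^3 .$$
We may therefore insert the $G$-map $\hat b$ at every half-edge without changing the terms.

Having done so, split the kernel of each edge into shells $k^{(l)}$, supported on $l\le\kappa|Y|<l+1$, for $l=0,1,\dots$. We need three estimates.

(a) By Lemmas \ref{norms} and \ref{decay}, $\|T_{k^{(l)}}\|\le C\kappa^{-3}(1+l)^2$.

(b) For any $m\ge1$ legs, $\|(\hat b_1\otimes\dots\otimes\hat b_m)\Delta^{(m)}\|^2\le C\kappa^{3(m-1)}$. Indeed, the left-hand side is $\|T_k\|$, where $k$ is the coefficient of $b_1\otimes\dots\otimes b_m$ with itself. This kernel is a composite of the coefficients of the $b_i$. It is bounded by $C\kappa^{3m}$ and vanishes for $\kappa|Y|>2$. Now apply Lemma \ref{norms} and $\sum_{\kappa|Y|\le2}d(Y)\dim Y\le C\kappa^{-3}$.

(c) The kernel of the smoothed edge $\hat b'^*T_{k^{(l)}}\hat b$ is bounded by $C(1+l)^3e^{-l}$. Indeed, it is the coefficient of $T_{k^{(l)}}b$ and $b'$ in the tempered module $\I(U')$. By Lemma \ref{decay} and (a), it is at most $C(1+l)^2\,\Xi(Y)$. It vanishes unless $\kappa|Y|\ge l-2$, and $\Xi(Y)\le C(1+\kappa|Y|)e^{-\kappa|Y|}$.

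Let $t_{r_0}(l)$ be the value of the diagram with shells $l=(l_e)$, in which each $P_{X_v}$ is replaced by the projection $\sum_{\kappa|X|\le r_0}P_X$. We allow $r_0=\infty$. Repeat Step 1 of the proof of Theorem \ref{main}, taking an edge with the largest $l_e$ to be horizontal. Use (c) for that edge and (a) for the others. On the other edges, slide each $\hat b$ to its vertex. Then apply (b) to the upper legs of each finite vertex, its transpose to the lower legs, and the bound on $\|b\|$ to the legs of the root.

The $E-1$ non-horizontal edges give a factor $\kappa^{-3}$ each, and their $2(E-1)$ half-edges give $\kappa^{3/2}$ each. These powers cancel. Each of the $n-1$ finite vertices gives a further $\kappa^{-3}$. Hence
$$\kappa^{3(n-1)}|t_{r_0}(l)|\le C\,e^{-\max_el_e}\prod_e(1+l_e)^3\qquad\text{for all }r_0\le\infty .$$
For finite $r_0$ we have $\ev_{r_0}=\sum_lt_{r_0}(l)$. A smoothed edge increases the radius by at most $(l_e+3)/\kappa$. By the argument for \eqref{support}, $t_{r_0}(l)=t_\infty(l)$ as soon as $r_0\ge C(1+\max_el_e)$. Dominated convergence gives $\ev(\Gamma)=\sum_lt_\infty(l)$, and summing the bound over the remaining $l$ proves the lemma.
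\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Combine \eqref{cutlimit} with Lemma \ref{tail}, and let $r_0\to\infty$.
\end{proof}

\section{Discussion and conclusions}\label{s5}

\subsubsection*{Summary}

The convergence of the quantum four-simplex amplitude is an instance of a general estimate for convex diagrams. This estimate gives a counterpart of Kami\'nski's theorem for all complex semisimple quantum groups, and an exact criterion for plane graphs. After smoothing, it is uniform in $q$ and yields the classical limit.

The $q$-deformed EPRL model has finitely many face labels, and finite-dimensional spaces of intertwiners. Its partition function is therefore finite on every finite two-complex whose vertex graphs are 3-edge-connected, provided that their diagrams are chosen as in Section \ref{s3}. This includes all decompositions of a closed four-manifold into convex polytopes.

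\subsubsection*{Physical interpretation}

The loop label $J$ at a vertex is a quantised rapidity $r=\kappa(2J+1)$, measured relative to the root. Theorem \ref{limit} shows that, at fixed boundary spins, the quantum amplitude is a deformation of the EPRL amplitude, once each Haar functional is multiplied by $\kappa^3$. In particular, it is non-zero for $q$ near $1$ whenever the classical amplitude is non-zero. The dependence on the crossings disappears in the limit. If $\kappa$ is proportional to the cosmological constant, as proposed in \cite{FM,Han,NR}, this is the limit in which that constant vanishes.

\subsubsection*{Open questions}

We have not shown that every diagram of a 3-edge-connected graph is integrable. A general braid need not admit the monotone readings used here, and the answer may depend on how the graph is knotted. The converse in Theorem \ref{planar} is proved only for plane graphs. Finally, Theorem \ref{limit} keeps the spins fixed. A Regge action with cosmological term would have to appear for spins of order $1/\kappa$, where our constants are not uniform.

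\end{document}
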